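\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\def\F{\mathcal{F}}
\def\Y{\mathcal{Y}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\C{\mathcal{C}}
\def\ZZ{\mathcal{Z}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\exc{\textrm{exc}}
\DeclareMathOperator*{\Av}{Av}
\def\prf{\emph{Proof: }}
\def\qed{\hfill$\Box$}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Vertex Tur\'an densities of well-separated configurations in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Johnson and Talbot asked whether the densest subsets of the hypercube avoiding a given family of configurations are always matched, asymptotically, by unions of layers. Ellis, Ivan and Leader showed that they are not. We prove that the failure is confined to short distances. For all $m$ and $\epsilon>0$ there is a $D$ such that, if every forbidden configuration has at most $m$ points, pairwise at distance at least $D$, then some union of layers comes within $\epsilon$ of the vertex Tur\'an density.

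In particular a dense subset of a large hypercube contains every sufficiently separated $m$-point configuration that fits inside one layer. For large odd $t$, the least density of a set meeting every $t$-fold dilate of the $d$-dimensional cube has order $1/d$, although for $t=1$ it is exponentially small. We also show that $D$ must grow at least polynomially with $m$.
\end{abstract}

\section{Introduction}
Write $V_n=\{0,1\}^n$ for the vertex set of the hypercube, and $|x|$ for the \emph{weight}, or number of ones, of $x\in V_n$. A \emph{layer} consists of all points of one weight, and distance always means Hamming distance. A \emph{configuration} is a non-empty set $F\subseteq V_d$, for some $d$. An \emph{embedding} $V_d\to V_n$ is a map that permutes the coordinates, complements some of them and inserts $n-d$ constant coordinates. The image of $F$ under an embedding is a \emph{copy} of $F$.

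Let $\F$ be a finite family of configurations, whose dimensions may differ. A set is \emph{$\F$-free} if it contains no copy of a member of $\F$, and $\exc(n,\F)$ is the largest size of an $\F$-free subset of $V_n$. Johnson and Talbot \cite{JT} introduced the \emph{vertex Tur\'an density}
\[
\lambda(\F)=\lim_{n\to\infty}\frac{\exc(n,\F)}{2^n}.
\]

The simplest $\F$-free sets are made of whole layers. For $I\subseteq\Z$ put $S_n(I)=\{x\in V_n:|x|\in I\}$, and define the \emph{layered density} $\lambda^*(\F)$ to be the supremum of the densities of the periodic sets $I$ for which every $S_n(I)$ is $\F$-free. Clearly $\lambda^*(\F)\leq\lambda(\F)$, and finding $\lambda^*(\F)$ is a problem about sets of integers. For a single configuration we write $\lambda(F)$ and $\lambda^*(F)$.

Kostochka \cite{K} and Johnson and Entringer \cite{JE} proved that $\lambda(V_2)=\lambda^*(V_2)=2/3$. Layers are also optimal in every case settled in \cite{JT}, and Question 12 of that paper asks whether this is always so. A positive answer would have given $\lambda(V_d)=d/(d+1)$, solving a problem of Alon, Krech and Szab\'o \cite{AKS}. It would also have given $\lambda(M_d)=0$, where $M_d=\{x\in V_d:|x|=\lfloor d/2\rfloor\}$ is the middle layer. This last statement is closely related to the daisy conjecture of Bollob\'as, Leader and Malvenuto \cite{BLM}. Both consequences turned out to be false.

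\begin{thm}[Ellis, Ivan and Leader \cite{EIL}]\label{eil:thm}
We have $\lambda(M_4)>0$, and $\lambda(V_d)>d/(d+1)$ for all $d\geq 8$.
\end{thm}

Their constructions use linear algebra over finite fields, and later work has widened the gap. Alon \cite{A} showed that $1-\lambda(V_d)\leq 2^{-d/2+o(d)}$, and Peji\'c \cite{P} that $1-\lambda(V_d)=2^{-d+o(d)}$.

Less is known in the other direction. The most general result is due to Zhu \cite{Z}, who proved that $\lambda(F)=0$ when $F$ is the set of spanning trees of a series-parallel graph. His theorem includes the earlier examples with density zero. The sharp upper bounds known for positive densities, such as those in \cite{JT}, come from arguments tailored to particular configurations.

\section{Results}
Call a configuration \emph{$D$-separated} if any two of its points are at distance at least $D$. Our main result says that the question of Johnson and Talbot has a positive answer in the limit of large separation.

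\begin{thm}\label{main:thm}
For every $m\geq 1$ and $\epsilon>0$ there exists $D=D(m,\epsilon)$ with the following property. If $\F$ is a finite family of $D$-separated configurations, each with at most $m$ points, then
\[
\lambda^*(\F)\leq\lambda(\F)\leq\lambda^*(\F)+\epsilon.
\]
\end{thm}

The constant $D$ does not depend on the number of configurations or on their dimensions. Nothing is assumed about their shape: the points may satisfy any affine relations, and their distances may be on very different scales. The theorem is asymptotic, in that we do not prove $\lambda=\lambda^*$ at any finite separation.

Call a configuration \emph{spherical} if it has a copy inside one layer, or equivalently if it lies on a Hamming sphere. For well-separated configurations this property alone decides whether the density is small.

\begin{cor}\label{sph:cor}
Let $F$ have at most $m$ points.
\begin{itemize}
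\item[(i)] If $F$ is spherical and $D(m,\epsilon)$-separated then $\lambda(F)\leq\epsilon$.
\item[(ii)] If $F$ is not spherical then $\lambda(F)\geq c(m)$, where $c(m)>0$ depends only on $m$.
\end{itemize}
\end{cor}

This is a counterpart in the hypercube of the Euclidean density theorems that begin with Bourgain \cite{B}, in which Graham \cite{G} identified sphericity as a necessary condition. See \cite{Sph} for a recent converse in that setting.

The \emph{dilate} $F^{[t]}\subseteq V_{td}$ of $F\subseteq V_d$ is obtained by repeating every coordinate $t$ times, so it is $t$-separated. For even $t$ the pigeonhole argument behind Hilbert's cube lemma gives $\lambda(F^{[t]})=0$ for every $F$ (see Karamanlis and Kravaris \cite{KK} for quantitative results of this kind). Odd $t$ is quite different. Corollary \ref{sph:cor} gives
\[
\lambda(M_d^{[t]})\to 0\quad\textrm{as }t\to\infty,\textrm{ for every }d,
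\]
and the following observation shows that Zhu's theorem does not apply here.

\begin{prop}\label{sp:prop}
If $t$ is odd then the set of spanning trees of a connected series-parallel graph never contains a copy of $M_4^{[t]}$.
\end{prop}

For dilated cubes we recover the conjectured value $d/(d+1)$ whenever $d+1$ is a power of two, and the conjectured order of magnitude of $1-\lambda$ for all $d$.

\begin{cor}\label{cube:cor}
Let $2^k\leq d+1<2^{k+1}$. As $t\to\infty$ through odd values,
\[
\frac{1}{d+1}-o(1)\leq 1-\lambda(V_d^{[t]})\leq\frac{1}{2^k}.
\]
In particular $\lambda(V_d^{[t]})\to d/(d+1)$ for $d=3,7,15,\ldots$.
\end{cor}

Our last result shows that the bound on the number of points in Theorem \ref{main:thm} is needed, and that $D(m,1/4)=\Omega(m^{1/3})$.

\begin{thm}\label{many:thm}
For all large even $d$ there is a $(d/4)$-separated configuration $F\subseteq V_d$ with $32d^3$ points such that $\lambda^*(F)=0$ and $\lambda(F)>0.28$.
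\end{thm}

We now outline the proof of Theorem \ref{main:thm}. By Ramsey's theorem any $S\subseteq V_n$ is a union of layers on some large subcube. However $S$ may be almost empty on every such subcube, and this is what makes Theorem \ref{eil:thm} possible. We split the indicator function of $S$ into a structured part and a remainder that does not affect the number of well-separated configurations. We then show that Ramsey's theorem can be applied to the structured part \emph{without losing density}.

The splitting uses the compact extensions of Furstenberg \cite{F} and Zimmer \cite{Zi}, together with averages over cubes in the style of Host and Kra \cite{HK}. Lemmas \ref{fz:lem} and \ref{box:lem} are versions of standard facts from that theory, which we prove for completeness. Passing through a compact extension with the help of a colouring theorem is also a familiar device in ergodic Ramsey theory. The new steps are Lemmas \ref{sym:lem} and \ref{sel:lem}, which use the symmetry between the coordinates of the cube.

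\section{Proofs}
We need two classical facts. The first follows by applying Ramsey's theorem to each layer in turn.

\begin{thm}[Ramsey \cite{R}]\label{ram:thm}
For all $C$ and $N$ there is an $M$ such that, whenever the subsets of an $M$-set are coloured with $C$ colours, there is an $N$-subset $R$ for which the colour of $a\subseteq R$ depends only on $|a|$.
\end{thm}

\begin{lem}[Dickson \cite{Di}]\label{dick:lem}
Every subset of $\Z_{\geq0}^p$ has finitely many minimal elements in the product order.
\end{lem}

\subsection*{Random subsets of the infinite cube}
Let $G$ be the group of finite subsets of $\N$ under symmetric difference, which we write as $+$. We identify $V_n$ with the subsets of $[n]=\{1,\ldots,n\}$. Let $\Omega$ be the compact space of all subsets of $G$. For $a\in G$ and a permutation $\pi$ of $\N$ define operators on functions on $\Omega$ by
\[
(T^af)(\omega)=f(\omega+a),\qquad (U^\pi f)(\omega)=f(\pi^{-1}\omega).
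\]
Let $\chi_a$ be the indicator function of $\{\omega:a\in\omega\}$. Then $T^a\chi_b=\chi_{a+b}$, $U^\pi\chi_b=\chi_{\pi b}$ and $U^\pi T^a=T^{\pi a}U^\pi$.

A Borel probability measure $\nu$ on $\Omega$ is \emph{exchangeable} if it is preserved by all the $T^a$ and $U^\pi$. It is enough to check this for permutations of finite support, since a measure is determined by its values on cylinder sets. Such measures were studied by Aldous \cite{Al} and Austin \cite{Au}.

Let $\C_r$ be the family of non-empty subsets of $\{2,\ldots,r\}$. Given $x^1,\ldots,x^r\in G$, not necessarily distinct, the \emph{column} of a coordinate $i\in\N$ is $\{j:i\in x^j+x^1\}$. The \emph{type} of the tuple is the vector $\tau=(\tau_c)_{c\in\C_r}$, where $\tau_c$ is the number of coordinates with column $c$. We give each configuration a type by listing its points in any order. The distance between $x^i$ and $x^j$ is the sum of $\tau_c$ over those $c$ that \emph{separate} $i$ and $j$, that is, contain exactly one of them.

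For types with the same $r$, write $\sigma\preceq\tau$ if every $\tau_c-\sigma_c$ is even and non-negative. Each coordinate of a copy can be oriented in two ways. So the weights of the points in a copy of a configuration of type $\tau$ have the form
\begin{equation}\label{wt:eq}
b+\sum_{c\ni j}s_c\quad(1\leq j\leq r),\qquad\textrm{where }b,s_c\in\Z\textrm{ and }(|s_c|)_{c}\preceq\tau.
\end{equation}
Conversely every such $(s_c)$ occurs, for all sufficiently large $b$.

If $\nu$ is exchangeable then $\int\chi_{x^1}\cdots\chi_{x^r}\,d\nu$ depends only on the type of the tuple. We say that $\nu$ \emph{avoids} the type if this integral is zero.

\begin{lem}\label{corr:lem}
For every finite family $\F$ there is an exchangeable measure $\nu$ with $\int\chi_\emptyset\,d\nu=\lambda(\F)$ that avoids $\sigma$ whenever $\sigma\preceq\tau$ for the type $\tau$ of a member of $\F$.
\end{lem}
\prf
Apply a uniformly random automorphism of the cube to a largest $\F$-free subset of $V_n$, and regard the result as a random element of $\Omega$. Let $\nu$ be a weak limit point of these distributions as $n\to\infty$. Since each $\chi_a$ is continuous, $\nu$ is exchangeable, satisfies $\int\chi_\emptyset\,d\nu=\lambda(\F)$ and avoids the type of each member of $\F$.

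It remains to show that if $\nu$ does not avoid $\sigma$ then it does not avoid the type obtained by adding $2$ to one entry $\sigma_c$. Let $x^1,\ldots,x^r\in V_d$ have type $\sigma$ and put $f=\chi_{x^1}\cdots\chi_{x^r}$. The functions $T^{\{i\}}f$ with $i>d$ are indicators of infinitely many events of the same positive measure, so two of them overlap in positive measure. Hence $\int f\,T^hf\,d\nu>0$ for some $2$-set $h$ disjoint from $[d]$. Adding $h$ to those $x^j$ with $j\in c$ gives a tuple of the required type with a positive integral.
\qed

\subsection*{Compact extensions}
Until the end of Lemma \ref{key:lem} we fix an exchangeable $\nu$, and integrals are taken with respect to it. Functions are real and are identified when they agree almost everywhere.

A \emph{factor} is a sub-$\sigma$-algebra $\Y$ that is invariant under every $T^a$, so that $\E(\,\cdot\mid\Y)$ commutes with $T^a$. Put
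\[
\langle f,g\rangle_\Y=\E(fg\mid\Y),\qquad \|f\|_\Y=\langle f,f\rangle_\Y^{1/2}.
\]
The values of these functions at $\omega$ are the inner product and norm in $L^2(\nu_\omega)$, where $\nu_\omega$ is the conditional distribution given $\Y$.

For infinite $X\subseteq\N$ let $G_X$ be the group of finite subsets of $X$, and let $G_{X,n}$ consist of the subsets of the first $n$ elements of $X$. We write $\Av$ for the average over a finite set.

A bounded function $f$ is \emph{$X$-compact over $\Y$} if for every $\eta>0$ there is a $C$ with the following property: for almost every $\omega$, the group $G_X$ can be coloured with $C$ colours so that
\[
\|T^af-T^bf\|_\Y(\omega)\leq\eta\quad\textrm{whenever $a$ and $b$ have the same colour.}
\]
Taking common refinements of colourings shows that these functions form an algebra. It contains the bounded $\Y$-measurable functions and is invariant under every $T^a$. It therefore generates a factor $\K(\Y,X)\supseteq\Y$. Like any unital algebra of bounded functions, it is dense in the $L^2$ space of the $\sigma$-algebra that it generates.

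\begin{lem}\label{fz:lem}
Let $\K=\K(\Y,X)$ and let $f$ and $u$ be bounded.
\begin{itemize}
\item[(i)] The limit
\[
K(f,u)=\lim_{n\to\infty}\ \Av_{a\in G_{X,n}}\langle f,T^au\rangle_\Y\,T^au
\]
exists in $L^2$ and is $X$-compact over $\Y$.
\item[(ii)] If $\E(f\mid\K)=0$ then $\Av_{a\in G_{X,n}}\int\langle f,T^au\rangle_\Y^2\to0$.
\item[(iii)] If $\int fK(f,f)=0$ then $\E(f\mid\K)=0$.
\end{itemize}
\end{lem}
\prf
We may assume that $|f|,|u|\leq1$. The measure $\int\nu_\omega\times\nu_\omega\,d\nu(\omega)$ on $\Omega^2$ is invariant under the diagonal action of $G$. Averaging over the groups $G_{X,n}$ gives a decreasing sequence of orthogonal projections on its $L^2$ space. Hence $\Av_{a\in G_{X,n}}T^au\otimes T^au$ converges to some $W$ with $|W|\leq1$. So the limit in (i) exists, and
\[
K(f,u)(\omega)=\int W(\omega,\omega')f(\omega')\,d\nu_\omega(\omega').
\]
If $b\in G_X$ then $b\in G_{X,n}$ for large $n$, and therefore $T^bK(f,u)=K(T^bf,u)$.

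Thus, for almost every $\omega$, all the functions $T^bK(f,u)$ with $b\in G_X$ lie in the image of the unit ball of $L^2(\nu_\omega)$ under the integral operator with kernel $W$. This operator has Hilbert--Schmidt norm at most $1$, so at most $\eta^{-2}$ of its singular values exceed $\eta$. The image is therefore within $\eta$ of the unit ball of a space of dimension at most $\eta^{-2}$. It can be split into sets of diameter at most $3\eta$, whose number is bounded in terms of $\eta$. This proves (i).

From the definition,
\begin{equation}\label{pair:eq}
\int fK(f,u)=\lim_{n\to\infty}\ \Av_{a\in G_{X,n}}\int\langle f,T^au\rangle_\Y^2 .
\end{equation}
Since $K(f,u)$ is $\K$-measurable, (ii) follows.

For (iii) it suffices to prove that $\int fg=0$ when $g$ is $X$-compact over $\Y$ and $|g|\leq1$. Fix $\eta>0$, let $C$ be the corresponding number of colours for $g$, and let $a$ and $b$ range over $G_{X,n}$. In $L^2(\nu_\omega)$ any vector $w$ of norm at most $1$ satisfies
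\[
\Big(\Av_a|\langle T^af,w\rangle|\Big)^2\leq\Big\langle\Av_a T^af\otimes T^af,\ w\otimes w\Big\rangle\leq\Big(\Av_{a,b}\langle T^af,T^bf\rangle^2\Big)^{1/2}.
\]
Each $T^ag$ is within $\eta$ of one of $C$ such vectors. Hence, almost everywhere,
\[
\Av_a|\langle T^af,T^ag\rangle_\Y|\leq\eta+C\Big(\Av_{a,b}\langle T^af,T^bf\rangle_\Y^2\Big)^{1/4}.
\]
Integrating, and using invariance and Jensen's inequality, we obtain
\[
\Big|\int fg\Big|\leq\eta+C\Big(\Av_a\int\langle f,T^af\rangle_\Y^2\Big)^{1/4}.
\]
By (\ref{pair:eq}) the last term tends to zero as $n\to\infty$, and $\eta$ was arbitrary.
\qed

\bigskip
Now fix $k\geq1$ and a partition of $\N$ into infinite sets $X_0,X_1,\ldots,X_k$. Let $\ZZ_0$ be the trivial factor and put
\[
\ZZ_j=\K(\ZZ_{j-1},X_j)\qquad(1\leq j\leq k).
\]
The coordinates in $X_1,\ldots,X_k$ will be used to move points far apart, and those in $X_0$ to place them in the right layers.

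Let $H_{j,n}$ be the subgroup of sets of even size in $G_{X_j,n}$. For bounded functions $f_v$ indexed by $v\in V_j$, define $\Lambda_j$ by $\Lambda_0(f)=\int f$ and
\[
\Lambda_j\big((f_v)_{v\in V_j}\big)=\lim_n\ \Av_{h\in H_{j,n}}\Lambda_{j-1}\big((f_{v0}\,T^hf_{v1})_{v\in V_{j-1}}\big),
\]
where the limit is taken along a fixed non-principal ultrafilter. Thus $\Lambda_j$ is an iterated limit of averages of the integrals
\begin{equation}\label{cubeint:eq}
\int\prod_{v\in V_j}T^{v\cdot h}f_v,\qquad v\cdot h=v_1h_1+\cdots+v_jh_j,
\end{equation}
where each $h_i\subseteq X_i$ has even size. In particular $\Lambda_j$ is multilinear, and it is monotone on non-negative arguments. If all its arguments are bounded by $1$ then $|\Lambda_j|$ is at most the $L^1$ norm of any one of them.

\begin{lem}\label{box:lem}
Let $0\leq j\leq k$.
\begin{itemize}
\item[(i)] Replacing any argument $f_w$ by $\E(f_w\mid\ZZ_j)$ does not change $\Lambda_j$.
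\item[(ii)] If $f\geq0$ then $\Lambda_j(f,\ldots,f)\geq(\int f)^{2^j}$.
\end{itemize}
\end{lem}
\prf
Both parts are trivial for $j=0$, and we use induction. For (i) we must show that $\Lambda_j=0$ when $\E(f_w\mid\ZZ_j)=0$ and all the arguments are bounded by $1$. Let $w$ be $v0$ or $v1$. By the inductive hypothesis,
\[
|\Lambda_j|\leq\lim_n\ \Av_{h\in H_{j,n}}\int\big|\langle f_{v0},T^hf_{v1}\rangle_{\ZZ_{j-1}}\big|.
\]
The integral is symmetric in $f_{v0}$ and $f_{v1}$, because $T^h$ is a measure-preserving involution. Since $H_{j,n}$ is half of $G_{X_j,n}$, the limit is zero by Lemma \ref{fz:lem} (ii) and Cauchy--Schwarz.

For (ii) note that $\Av_{h\in H_{j,n}}T^h$ is an orthogonal projection that fixes the constants, so $\Av_h\int f\,T^hf\geq(\int f)^2$. Now apply the inductive hypothesis to $f\,T^hf$ and use Jensen's inequality.
\qed

\subsection*{Choosing a layered subcube}
Call $f$ \emph{symmetric} if $U^\pi f=f$ for every permutation $\pi$ of $\N$. For example $\chi_\emptyset$ is symmetric. The set $X_0$ played no part in the definition of $\ZZ_j$. The next lemma shows that for symmetric functions we nevertheless have compactness in the directions of $X_0$.

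\begin{lem}\label{sym:lem}
If $f$ is bounded and symmetric and $1\leq j\leq k$, then $\E(f\mid\ZZ_j)$ is an $L^2$ limit of symmetric functions that are $X_0$-compact over $\ZZ_{j-1}$. In particular it is symmetric.
\end{lem}
\prf
Let $\Pi$ be the group of permutations of finite support that map each of $X_0,\ldots,X_k$ to itself. We first claim that every $\Pi$-invariant $g\in L^2$ is symmetric. Given $\eta>0$, choose $g'$ with $\|g-g'\|_2\leq\eta$ that depends only on $\omega\cap V_n$, for some $n$. If $\rho$ has finite support then some $\pi\in\Pi$ moves $[n]$ off this support, because each $X_i$ is infinite. The function $U^\pi g'$ is fixed by $U^\rho$ and is within $\eta$ of $g$, so $\|U^\rho g-g\|_2\leq2\eta$. Hence $U^\rho g=g$. An arbitrary $\rho$ agrees on $[n]$ with a permutation of finite support, which again gives $\|U^\rho g-g\|_2\leq2\eta$. This proves the claim.

Next suppose that $U^\pi$ preserves a factor $\Y$. Then
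\[
U^\pi\|T^ag-T^bg\|_\Y=\|T^{\pi a}U^\pi g-T^{\pi b}U^\pi g\|_\Y,
\]
so $U^\pi$ maps the $X$-compact functions over $\Y$ onto the $\pi X$-compact ones. By induction, $U^\pi$ preserves $\ZZ_i$ whenever $\pi$ maps each of $X_1,\ldots,X_i$ onto itself.

Let $\mathcal{A}$ be the algebra of symmetric functions that are $X_j$-compact over $\ZZ_{j-1}$. A permutation that exchanges $X_0$ with $X_j$ and fixes everything else preserves $\ZZ_{j-1}$ and fixes every member of $\mathcal{A}$. So the members of $\mathcal{A}$ are also $X_0$-compact over $\ZZ_{j-1}$.

Let $\mathcal{B}\subseteq\ZZ_j$ be the $\sigma$-algebra generated by $\mathcal{A}$. The function $\E(f\mid\mathcal{B})$ is an $L^2$ limit of members of $\mathcal{A}$, so $f'=f-\E(f\mid\mathcal{B})$ is bounded, symmetric and orthogonal to $\mathcal{A}$. Form $K(f',f')$ as in Lemma \ref{fz:lem}, with $\Y=\ZZ_{j-1}$ and $X=X_j$. Each $\pi\in\Pi$ preserves $f'$ and $\ZZ_{j-1}$, and it preserves $G_{X_j,n}$ for large $n$. Hence $K(f',f')$ is $\Pi$-invariant, and by the claim it is symmetric. It therefore lies in $\mathcal{A}$, and so $\int f'K(f',f')=0$. Lemma \ref{fz:lem} (iii) now gives $\E(f'\mid\ZZ_j)=0$. Thus $\E(f\mid\ZZ_j)=\E(f\mid\mathcal{B})$, as required.
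\qed

\bigskip
A \emph{selector of size $N$} is a measurable map $R$ from $\Omega$ to the $N$-subsets of $X_0$ that takes finitely many values. For $P\subseteq[N]$, let $R_P(\omega)$ consist of the elements in the positions $P$ when $R(\omega)$ is listed in increasing order, and put
\[
f[R_P](\omega)=(T^{R_P(\omega)}f)(\omega).
\]
If $R$ is measurable with respect to a factor $\Y$ then, summing over its values,
\begin{equation}\label{cond:eq}
\int f[R_P]=\int\E(f\mid\Y)[R_P].
\end{equation}

The following lemma is the heart of the proof. Part (a) says that the structured part of $f$ is almost constant on each layer of the selected subcube. Part (b) says that the selection introduces almost no bias.

\begin{lem}\label{sel:lem}
Let $0\leq j\leq k$, $N\geq1$ and $\epsilon>0$, and let $\Phi$ be a finite set of bounded symmetric functions. Write $f_j=\E(f\mid\ZZ_j)$. There is a $\ZZ_j$-measurable selector $R$ of size $N$ such that every $f\in\Phi$ satisfies
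\begin{itemize}
\item[(a)] $\displaystyle\int\max_{|P|=|P'|}\big|f_j[R_P]-f_j[R_{P'}]\big|\leq\epsilon$;
\item[(b)] $\displaystyle\Big|\int f[R_P]-\int f\Big|\leq\epsilon$ for all $P\subseteq[N]$.
\end{itemize}
\end{lem}
\prf
We use induction on $j$. If $j=0$ then $f_0$ is constant and any constant selector will do.

Let $j\geq1$ and put $\eta=\epsilon/(7\cdot4^N)$. By Lemma \ref{sym:lem}, for each $f\in\Phi$ there is a symmetric function $u_f$, which is $X_0$-compact over $\ZZ_{j-1}$, such that the error $e_f=|f_j-u_f|$ has integral at most $\eta$. Note that $e_f$ is itself bounded and symmetric.

There is a $C$ such that, for almost every $\omega$, some $C$-colouring of $G_{X_0}$ satisfies
\begin{equation}\label{close:eq}
\|T^au_f-T^bu_f\|_{\ZZ_{j-1}}(\omega)\leq\eta\quad\textrm{for all }f\in\Phi
\end{equation}
whenever $a$ and $b$ have the same colour. Let $M$ be given by Theorem \ref{ram:thm} for $C$ and $N$. Apply the inductive hypothesis with parameters $j-1$, $M$, $\eta$ and
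\[
\Phi'=\Phi\cup\{e_f:f\in\Phi\},
\]
obtaining a selector $R'$. Let $R(\omega)$ be the lexicographically first $N$-subset of $R'(\omega)$ such that (\ref{close:eq}) holds for all $a,b\subseteq R(\omega)$ with $|a|=|b|$. It exists almost everywhere by the choice of $M$, and $R$ is $\ZZ_{j-1}$-measurable.

Let $\phi\in\Phi'$ and $P\subseteq[N]$. Both $R_P(\omega)$ and $R'_P(\omega)$ are subsets of $R'(\omega)$ of size $|P|$. So (\ref{cond:eq}) and property (a) of $R'$ give
\[
\Big|\int\phi[R_P]-\int\phi[R'_P]\Big|=\Big|\int\phi_{j-1}[R_P]-\int\phi_{j-1}[R'_P]\Big|\leq\eta.
\]
With property (b) of $R'$ this yields $|\int\phi[R_P]-\int\phi|\leq2\eta$. Taking $\phi=f$ proves (b), while taking $\phi=e_f$ gives $\int e_f[R_P]\leq3\eta$.

Finally let $|P|=|P'|$. Conditioning on $\ZZ_{j-1}$ and using (\ref{close:eq}) we have $\int|u_f[R_P]-u_f[R_{P'}]|\leq\eta$. Hence
\[
\int\big|f_j[R_P]-f_j[R_{P'}]\big|\leq3\eta+\eta+3\eta.
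\]
Summing over the at most $4^N$ pairs $P,P'$ proves (a).
\qed

\begin{lem}\label{key:lem}
Let $\delta=\int\chi_\emptyset$, $N\geq1$ and $0<\epsilon<1$. There are an $N$-set $Y\subseteq X_0$ and a set $I\subseteq\{0,\ldots,N\}$ with $|I|\geq(\delta-\epsilon)(N+1)$ such that the following holds. If $y^1,\ldots,y^r\subseteq Y$ have sizes in $I$, and $v^1,\ldots,v^r\in V_k$ are distinct, then there are sets $h_i\subseteq X_i$ $(1\leq i\leq k)$ of even size with
\[
\int\prod_{j=1}^r\chi_{y^j+v^j\cdot h}>0.
\]
\end{lem}
\prf
Put $\eta=\epsilon/3$ and $g=\E(\chi_\emptyset\mid\ZZ_k)$. Let $R$ be given by Lemma \ref{sel:lem} with parameters $k$, $N$, $\eta$ and $\Phi=\{\chi_\emptyset\}$. For $0\leq\ell\leq N$ put $g^{(\ell)}=\min_{|P|=\ell}g[R_P]$. By (a), (b) and (\ref{cond:eq}) we have $\int g^{(\ell)}\geq\delta-2\eta$. As $g^{(\ell)}\leq1$, it follows that $\nu(g^{(\ell)}\geq\eta)\geq\delta-\epsilon$.

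So the set $\{\ell:g^{(\ell)}(\omega)\geq\eta\}$ has expected size at least $(\delta-\epsilon)(N+1)$. This set and $R(\omega)$ take finitely many values. Hence there is an event $B$ of positive measure on which they take constant values $I$ and $Y$, with $|I|\geq(\delta-\epsilon)(N+1)$. Then $T^yg\geq\eta1_B$ for every $y\subseteq Y$ with $|y|\in I$.

Put $f_{v^j}=\chi_{y^j}$, and $f_v=1$ for all other $v\in V_k$. Since $\E(\chi_y\mid\ZZ_k)=T^yg$, Lemma \ref{box:lem} gives
\[
\Lambda_k\big((f_v)\big)=\Lambda_k\big((\E(f_v\mid\ZZ_k))\big)\geq\Lambda_k(\eta1_B,\ldots,\eta1_B)\geq(\eta\,\nu(B))^{2^k}>0.
\]
So at least one of the integrals (\ref{cubeint:eq}) is positive.
\qed

\subsection*{Proofs of the results}
\emph{Proof of Theorem \ref{main:thm}:}
Suppose that the theorem fails for some $m$ and $0<\epsilon<1$. Then for each $i$ there is a finite family $\F_i$ of $i$-separated configurations, each with at most $m$ points, such that
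\begin{equation}\label{bad:eq}
\lambda(\F_i)>\lambda^*(\F_i)+\epsilon.
\end{equation}
Let $\D_i$ be the set of types lying below the type of a member of $\F_i$ in the order $\preceq$, and let $\nu_i$ be given by Lemma \ref{corr:lem}. There are only countably many types. After passing to a subsequence we may therefore assume that $\D_i$ converges pointwise to a set $\D$, and that $\nu_i$ converges weakly to an exchangeable measure $\nu$. Then $\nu$ avoids every type in $\D$, and
\[
\delta:=\int\chi_\emptyset\,d\nu=\lim_{i\to\infty}\lambda(\F_i).
\]

We need two properties of $\D$.
\begin{itemize}
\item[(1)] $\D_i\subseteq\D$ for all large $i$.
\item[(2)] For each $\sigma=(\sigma_c)_{c\in\C_r}\in\D$ there is a set $J\subseteq\C_r$ such that any two elements of $[r]$ are separated by a member of $J$, and $\sigma$ remains in $\D$ when arbitrary non-negative even integers are added to its entries in $J$.
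\end{itemize}
For (1), apply Lemma \ref{dick:lem} for each $r\leq m$ and each choice of parities. It shows that the types outside $\D$ with $r\leq m$ have finitely many minimal elements. For large $i$ none of these lies in $\D_i$, and $\D_i$ is closed downwards.

For (2), choose for each large $i$ a member of $\F_i$ whose type $\tau^{(i)}$ satisfies $\sigma\preceq\tau^{(i)}$. Along some subsequence each entry $\tau^{(i)}_c$ is either bounded or tends to infinity. Let $J$ index the entries of the second kind. All the distances tend to infinity, so $J$ separates every pair. A type obtained from $\sigma$ as in (2) lies below $\tau^{(i)}$ for infinitely many $i$, and so it belongs to $\D$.

Now fix $i$ such that $\D_i\subseteq\D$ and $\lambda(\F_i)\leq\delta+\epsilon/3$. Let $q$ be the largest dimension of a member of $\F_i$, and choose $N$ with $2q\leq\epsilon N/3$. Apply Lemma \ref{key:lem} to $\nu$, with $k=2^m$ and with $\epsilon/3$ in place of $\epsilon$, to obtain $Y$ and $I$. Put
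\[
I'=I\cap[q,N-q],\qquad I''=I'+(N+1)\Z.
\]
The periodic set $I''$ has density at least $\delta-2\epsilon/3\geq\lambda(\F_i)-\epsilon$. So by (\ref{bad:eq}) some $S_n(I'')$ contains a copy of a member of $\F_i$, with $r$ points say.

The weights in this copy differ by at most $q$, so they all lie in a single translate $I'+(N+1)z$. By (\ref{wt:eq}) there are integers $b$ and $s_c$ $(c\in\C_r)$ such that $\sigma=(|s_c|)_c$ lies in $\D_i\subseteq\D$, the sum $\sum_c|s_c|$ is at most $q$, and
\[
b+\sum_{c\ni j}s_c\in I'\qquad(1\leq j\leq r).
\]
The case $j=1$ gives $q\leq b\leq N-q$. We can therefore choose $y\subseteq Y$ of size $b$, and pairwise disjoint sets $B_c$ of sizes $|s_c|$, with $B_c\subseteq y$ if $s_c<0$ and $B_c\subseteq Y\setminus y$ otherwise. The sets
\[
y^j=y+\sum_{c\ni j}B_c\qquad(1\leq j\leq r)
\]
then have sizes in $I$.

Take $J$ from (2) for this $\sigma$, and identify $J$ with a subset of $[k]$. Let $v^j\in V_k$ be the indicator vector of $\{c\in J:j\in c\}$. These vectors are distinct because $J$ separates every pair. Lemma \ref{key:lem} gives sets $h_1,\ldots,h_k$ of even size such that $\nu$ does not avoid the type of the tuple $(y^j+v^j\cdot h)_{j\leq r}$. But this type is obtained from $\sigma$ by adding $|h_c|$ to the entry $\sigma_c$ for each $c\in J$. So it lies in $\D$, a contradiction.
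\qed

\bigskip
\emph{Proof of Corollary \ref{sph:cor}:}
A spherical configuration has a copy in every layer of sufficiently large weight, once $n$ is large enough. So $\lambda^*(F)=0$, and (i) follows from Theorem \ref{main:thm}.

Suppose that (ii) fails. Then for every $Q$ there is a non-spherical configuration with at most $m$ points that has a copy in some $S_n(Q!\,\Z)$. Let $\tau^{(Q)}$ be its type. By (\ref{wt:eq}) the system
\begin{equation}\label{lin:eq}
\sum_{c\ni j}s_c=0\qquad(1\leq j\leq r)
\end{equation}
has a solution $s^{(Q)}$ modulo $Q!$ with $(|s^{(Q)}_c|)_c\preceq\tau^{(Q)}$. Pass to a subsequence along which $r$ and all the parities $p_c$ of the $\tau^{(Q)}_c$ are constant, $\tau^{(Q)}_c\to\infty$ for $c$ in some set $J$, and $\tau^{(Q)}_c$ and $s^{(Q)}_c$ are constant for $c\notin J$.

Substitute these constant values into (\ref{lin:eq}), and write $s_c=p_c+2z_c$ for $c\in J$. The resulting linear system in the $z_c$ is solvable modulo every positive integer. By the Smith normal form it is solvable in integers. For large $Q$ this solution satisfies $(|s_c|)_c\preceq\tau^{(Q)}$, so the configuration has a copy in one layer, a contradiction.
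\qed

\bigskip
\emph{Proof of Proposition \ref{sp:prop}:}
A copy of $M_4^{[t]}$ would give a connected series-parallel multigraph with spanning trees $T_x$ $(x\in M_4)$ having two properties. First, for each edge $e$ the indicator of $e\in T_x$, as a function of $x$, is a constant or one of the functions $x_i$ and $1-x_i$. Second, the number of edges with indicator $x_1$ or $1-x_1$ is odd. Take such a graph with as few edges as possible.

An edge with constant indicator could be deleted or contracted, so there is none. In particular there are no loops or bridges. A connected series-parallel graph with at least one edge, but no loops or bridges, has two parallel edges or two edges meeting at a vertex of degree two (see \cite[Section 2]{Z}). Two parallel edges never lie in the same tree, and two edges at a vertex of degree two are never both missing from a tree. For $i\neq j$ the pair $(x_i,x_j)$ takes all four values on $M_4$. So our two edges must have indicators $x_i$ and $1-x_i$ for some $i$, and every $T_x$ contains exactly one of them.

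Remove both edges, identifying their ends in the parallel case and deleting the vertex of degree two in the other. This gives a smaller example, a contradiction.
\qed

\bigskip
\emph{Proof of Corollary \ref{cube:cor}:}
The weights in a copy of $V_d^{[t]}$ are $b+\sum_ix_is_i$ $(x\in V_d)$, where the $s_i$ are odd integers with $|s_i|\leq t$. Taking every $s_i=1$ shows that any $d+1$ consecutive layers of large weight contain a copy, once $n$ is large enough. Hence $\lambda^*(V_d^{[t]})\leq d/(d+1)$, and Theorem \ref{main:thm} gives the first inequality.

An odd $s$ generates $\Z/2^k\Z$, so $Z\cup(Z+s)$ is larger than $Z$ for every non-empty proper subset $Z$ of this group. Since $d\geq2^k-1$, the weights in any copy cover all residues modulo $2^k$. Thus $S_n(\Z\setminus2^k\Z)$ contains no copy, which gives the second inequality.
\qed

\bigskip
\emph{Proof of Theorem \ref{many:thm}:}
We use the construction of Ellis, Ivan and Leader \cite{EIL}. For each $r\leq n$ choose $n$ vectors in $\mathbb{F}_2^r$ so that the proportion of $r$-subsets of $[n]$ that index a basis is at least $\prod_{i\geq1}(1-2^{-i})>0.28$. A random choice achieves this on average. Let $S_n\subseteq V_n$ consist of all these subsets, for all $r$. As $\mathbb{F}_2^2$ does not contain four pairwise independent vectors, $S_n$ never contains all six sets formed by adding two of four given elements to a fixed set.

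A \emph{trace} is a set $\iota^{-1}(S_n)\subseteq V_d$, where $n\geq d$ is arbitrary and $\iota:V_d\to V_n$ is an embedding. Suppose that $\iota$ complements no coordinate. Then the $j$th layer of the trace is either empty or the set of bases among $d$ vectors in $\mathbb{F}_2^j$, as we see by taking the quotient by the vectors indexed by $\iota(0,\ldots,0)$. So for large $d$ the number of traces is at most $2^d\,2^{(d^2+1)(d+1)}\leq2^{2d^3}$.

For any $\iota$ there are four coordinates of $V_d$ of which $\iota$ complements all or none. The points of $M_d$ with exactly two ones in these coordinates form a proportion
\[
\frac{3}{8}\cdot\frac{d(d-2)}{(d-1)(d-3)}\geq\frac38
\]
of $M_d$. They fall into groups of six according to their other coordinates, and each group has a point outside the trace. So every trace misses at least $1/16$ of $M_d$.

Let $F$ consist of $32d^3$ independent uniformly random points of $M_d$. The probability that $F$ lies in some trace is at most $2^{2d^3}e^{-2d^3}=o(1)$. Two random points of $M_d$ are at distance less than $d/4$ with exponentially small probability. So with high probability the points are distinct, $F$ is $(d/4)$-separated and every $S_n$ is $F$-free. Then $\lambda(F)>0.28$, while $\lambda^*(F)=0$ because $F$ is spherical.
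\qed

\section{Questions}
The main question left open is whether the error term in Theorem \ref{main:thm} is necessary.

\begin{question}\label{exact:q}
Is there, for each $m$, a $D$ such that $\lambda(F)=\lambda^*(F)$ for every $D$-separated configuration with $m$ points? In particular, is $\lambda(M_4^{[t]})=0$ for some odd $t$?
\end{question}

By Proposition \ref{sp:prop}, a positive answer to the second part would give a configuration of density zero outside Zhu's series-parallel class. By Corollary \ref{sph:cor}, a negative answer would give six-point configurations of arbitrarily small positive density.

Corollary \ref{cube:cor} leaves a gap of less than a factor of two when $d+1$ is not a power of two. By Theorem \ref{main:thm}, closing it is a problem about sets of integers.

\begin{question}
Suppose that a periodic set of integers meets every set $\{b+\sum_ix_is_i:x\in V_d\}$ with $s_1,\ldots,s_d$ odd. Must its density be at least $2^{-\lfloor\log_2(d+1)\rfloor}$?
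\end{question}

Our proof gives no explicit upper bound for $D(m,\epsilon)$, and we do not know whether the polynomial growth required by Theorem \ref{many:thm} is enough. Our results also do not improve the known bounds on the largest size of a configuration $F\subseteq V_d$ with $\lambda(F)=0$, which is the subject of Question 13 of \cite{JT}.

\end{document}
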